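\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\renewcommand{\SS}{\mathcal S}
\newcommand{\fM}{\mathfrak M}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\pa}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subset}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\tr}{\operatorname{tr}}
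\newcommand{\id}{\operatorname{id}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ber}{\operatorname{Ber}}

\numberwithin{equation}{section}
\title{A canonical meromorphic projection of the moduli space of supercurves in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In genus $2$ and $3$ the superperiod matrix defines a meromorphic projection from the even component of the moduli space of supercurves
to the moduli space of spin curves. Witten pointed out that no natural analog is known in higher genus.
We construct one for every genus. It is algebraic, it involves no choices, and it is obtained from the superperiod matrix
by a rule that does not depend on the spin structure. The largest open set of smooth curves over which it is regular is the complement of the
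Petri divisor. It extends across the general point of each nonseparating boundary divisor, and it turns
the super Mumford form into a meromorphic modular form of weight $8$ vanishing along these divisors.
\end{abstract}

\maketitle

\section{Introduction}

To integrate out the odd moduli in superstring perturbation theory, one would like to map the moduli space of supercurves to an ordinary moduli space.
Let $\fM_g^+$ be the moduli stack of smooth supercurves of genus $g\ge 2$ with an even spin structure. Its reduced stack $\SS_g^+$ parametrizes
even spin curves $(C,L)$. A {\it projection} over an open substack $U\sub\SS_g^+$ is a morphism $\fM_g^+|_U\to U$ that restricts to the identity on $U$.
The foundations can be found in \cite{CV}, \cite{DW}, \cite{FKP}.
There is no projection over the whole of $\SS_g^+$ for $g\ge 5$, by Donagi and Witten \cite{DW}, nor for any $g\ge 3$, by Corr\^ea, Donagi and Noja \cite{CDN}.
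So one has to allow poles.

For $g\le 3$ there is a distinguished meromorphic projection. It sends a supercurve with superperiod matrix $\wh\Om$ to the curve whose period matrix is $\wh\Om$.
It is regular for $g=2$, where it underlies the calculation of the superstring measure by D'Hoker and Phong \cite{DP2}.
For $g=3$ it is regular away from the hyperelliptic locus (see \cite{Witten}, \cite{DFS}).
For $g\ge 4$ this definition fails, because $\wh\Om$ leaves the Jacobian locus in nilpotent directions (see \cite{CV}, \cite{FKP}, and
\cite{DN}, \cite{Shen} for recent work on this thickening).
Projections do exist over every affine open set, by vanishing of cohomology, but that argument singles out none of them.
In his discussion of the proposed higher genus measures (such as \cite{CDG}, \cite{Gr}), Witten \cite[Sec.\ 1]{Witten} pointed out that
a natural analog of the superperiod projection, even a meromorphic one, is not known above genus $3$.

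In this paper we construct such an analog for all $g$.
Let $\PP\sub\MM_g$ be the {\it Petri divisor}, the locus of curves carrying a line bundle $A$ with $h^0(A)\ge 2$ and $h^0(\om_C\ot A^{-2})\ge 1$.
It is empty for $g=2$. It is the hyperelliptic divisor for $g=3$ and the theta-null divisor for $g=4$.
We show that away from $\PP$, the formal neighborhood of the Jacobian locus in the Siegel space has a canonical modular invariant retraction onto
this locus (see Proposition \ref{retr-prop}). Composing it with the superperiod map, we get an algebraic projection $\pi_g$ over the complement of $\PP$,
which is the superperiod projection when $g\le 3$ (see Theorem \ref{main-thm}).
We prove that $\pi_g$ does not extend over any larger open subset of $\MM_g$ (see Theorem \ref{pole-thm}).
We also prove that it extends across the general point of each nonseparating boundary divisor, preserving that divisor (see Theorem \ref{node-thm}).
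As a consequence, in every genus we get a canonical chiral measure on $\SS_g^+$, with at most the expected poles at nonseparating nodes
(see Corollary \ref{measure-cor}).

The retraction is built from two pieces of data on a curve $C\notin\PP$.
The first is a right inverse $\si$ of the multiplication map $S^2H^0(\om_C)\to H^0(\om_C^2)$. A quadratic differential has finitely many preimages of rank at most $3$,
and $\si$ takes their average. The second is a complement to $H^0(\om_C)$ in the de Rham cohomology, that is, a $g$-dimensional space of
classes of differentials of the second kind. It is singled out by two trace conditions on the Gauss-Manin connection, and it generalizes the line spanned by $\wp(z)dz$ in genus $1$.
The description of $\PP$ by quadrics of rank $3$ is known, and Farkas and Rim\'anyi \cite{FR} used it to compute the class of this divisor.
Splitting the Hodge filtration by the logarithmic derivative of a modular form is also a classical device. For $g\ge 4$ it determines only a part of our complement.

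The word ``natural'' in Witten's question is informal, and the properties above are the sense in which we answer it.
We do not claim that the resulting measure agrees with the proposals of \cite{CDG}, \cite{Gr}. We also do not treat separating nodes or odd spin structures.

\bigskip

\noindent
{\it Conventions}.
We work over $\C$ and set $n=3g-3$. Constructions on stacks are carried out on \'etale charts, compatibly with \'etale maps.
We pass to analytic charts when we use period matrices.
For a vector space $V$ we view elements of $S^2V$ as symmetric maps $V^*\to V$, and we pair $\Ga\in S^2V$ with $x\in S^2V^*$ by $\tr(\Ga x)$.
An endomorphism $A$ of $V$ acts on $S^2V$ by $\rho(A)\Ga=A\Ga+\Ga A^t$.
We write $\la$ for the determinant of the Hodge bundle, and we use the Mumford isomorphism $\om_{\ov\MM_g}\simeq\la^{13}(-2\,\pa\ov\MM_g)$ (see \cite{Mum}).

\section{Quadrics of rank three}

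\subsection{The logarithmic derivative of a Chow form}\label{chow-sec}

Let $V$ and $W$ be vector spaces of dimensions $g$ and $n$. The cone $R\sub S^2V$ of tensors of rank at most $3$ is irreducible of dimension $n$.
For $g\le 3$ it is the whole space. Let $\nu$ be the degree of $\P(R)$.
We call a linear map $\mu:S^2V\to W$ {\it admissible} if $\ker(\mu)\cap R=0$.

After choosing bases, we can view $\mu$ as a collection $(\mu_1,\ldots,\mu_n)$ of linear forms on $S^2V$. Let $J(\mu)$ be the Chow form of $\P(R)$
(see \cite[Ch.\ 3]{GKZ}). This is an irreducible polynomial, of degree $\nu$ in each $\mu_i$, which vanishes exactly when $\mu$ is not admissible.
Its zero locus is invariant under $\GL(W)\times\GL(V)$, so this group acts on $J$ by a character. Evaluating the character on scalars, we find
\begin{equation}\label{J-equiv}
J(a\circ\mu\circ S^2h)=\det(a)^{\nu}\det(h)^{2n\nu/g}J(\mu) \ \text{ for } a\in\GL(W),\ h\in\GL(V).
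\end{equation}
For admissible $\mu$, define $\si=\si(\mu):W\to S^2V$ by
\begin{equation}\label{sigma-def}
(d\log J)_\mu(\dot\mu)=\nu\cdot\tr(\dot\mu\circ\si) \ \text{ for all } \dot\mu\in\Hom(S^2V,W).
\end{equation}
It depends algebraically on $\mu$. By \eqref{J-equiv}, it is $\GL(W)\times\GL(V)$-equivariant, so it does not depend on the bases.

\begin{lemma}\label{sigma-lem}
Let $\mu$ be admissible.

\noindent
(i) One has $\mu\si=\id_W$.

\noindent
(ii) For $A\in\End(V)$ one has $\tr(\mu\,\rho(A)\,\si)=\frac{2n}{g}\tr(A)$.

\noindent
(iii) A general $w\in W$ has exactly $\nu$ preimages in $R$, and $\si(w)$ is their average.
\end{lemma}

\begin{proof}
Differentiating \eqref{J-equiv} in $a$ gives $\tr(b\mu\si)=\tr(b)$ for all $b\in\End(W)$, which is (i). Differentiating in $h$ gives (ii).

Since $\mu$ is admissible, it induces a finite morphism $\P(R)\to\P(W)$ of degree $\nu$. So a general $w$ has $\nu$ preimages $Q_1,\ldots,Q_\nu$ in $R$.
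Take $w$ as the first basis vector of $W$. The polynomial $\ell\mapsto J(\ell,\mu_2,\ldots,\mu_n)$ has degree $\nu$ and vanishes on the $\nu$ distinct
hyperplanes $\ell(Q_i)=0$. Since $\mu_1(Q_i)=1$, it equals $J(\mu)\prod_i\ell(Q_i)$.
Differentiating at $\ell=\mu_1$, we get $\nu\si(w)=\sum_iQ_i$.
\end{proof}

\subsection{The Petri divisor}

For a stable curve $C$ of genus $g$ we consider the multiplication map
$$\mu_C:S^2H^0(C,\om_C)\to H^0(C,\om_C^2).$$
The smooth case of part (ii) below is the Gieseker-Petri theorem for pencils. We give the deformation argument of Arbarello and Cornalba \cite{AC},
since we also need it for nodal curves.

\begin{lemma}\label{petri-lem}
(i) For smooth $C$, the map $\mu_C$ is admissible if and only if $C\notin\PP$.

\noindent
(ii) The map $\mu_C$ is admissible for a general smooth curve, and for a general irreducible curve with one node.
\end{lemma}

\begin{proof}
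Let $C$ be irreducible. A nonzero tensor of rank at most $2$ is a product of two nonzero sections, so it is not in $\ker(\mu_C)$.
A tensor of rank $3$ has the form $\eta_0\eta_2-\eta_1^2$ with $\eta_0,\eta_1,\eta_2$ linearly independent.
Hence $\mu_C$ fails to be admissible if and only if there are a nonconstant rational function $\phi$ and a differential $\eta\neq 0$ with
\begin{equation}\label{rank3-eq}
\eta,\ \phi\eta,\ \phi^2\eta\in H^0(C,\om_C).
\end{equation}

\noindent
(i) Given \eqref{rank3-eq}, take $A=\phi^*\OO(1)$. Conversely, given independent sections $s_0,s_1$ of $A$ and a nonzero section $s$ of $\om_C\ot A^{-2}$,
take $\phi=s_1/s_0$ and $\eta=ss_0^2$.

\noindent
(ii) Suppose that \eqref{rank3-eq} holds on the geometric generic curve of one of the two families.
Assume first that $\phi$ is a morphism $C\to\P^1$, which is automatic in the smooth case.
Then $\phi$ and $\eta$ spread out over a variety \'etale over the corresponding stratum of $\ov\MM_g$.
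At a closed point of this variety, $\phi$ extends to every locally trivial first order deformation of $C$. Therefore the map
$$d\phi:H^1(C,\TT_C)\to H^1(C,\phi^*\TT_{\P^1})$$
is zero. It is also surjective, because the cokernel of $\TT_C\to\phi^*\TT_{\P^1}$ has finite support. Thus $H^1(C,\phi^*\OO(2))=0$.
This contradicts Serre duality, since $\eta$ is a nonzero section of $\om_C\ot\phi^*\OO(-2)$.

Now let $C$ be obtained by gluing two points $a,b$ of a smooth curve $C'$. Since \eqref{rank3-eq} forces $g\ge 3$, the smooth case applies to $C'$.
So the three differentials in \eqref{rank3-eq} are not all regular on $C'$.
Replace $(\phi,\eta)$ by $((\phi-c)^{-1},(\phi-c)^2\eta)$ for a general constant $c$. Then \eqref{rank3-eq} still holds, $\phi$ is finite at $a$ and $b$, and $\eta$ has nonzero
residues there. The residue theorem for $\eta$ and $\phi\eta$ gives $\phi(a)=\phi(b)$. So $\phi$ is a morphism on $C$, and the previous argument applies.
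\end{proof}

By \eqref{J-equiv}, the values $J(\mu_C)$ form a section of $\om_{\MM_g}^{\nu}\ot\la^{-2n\nu/g}$.
Using the Mumford isomorphism, we regard it as a section
\begin{equation}\label{weight-eq}
J\in H^0(\MM_g,\la^m), \qquad m=13\nu-\frac{2n\nu}{g}=\frac{(7g+6)\nu}{g}.
\end{equation}
By Lemma \ref{petri-lem}, this section is nonzero and its zero set is $\PP$.
For $g=2,3,4$ we have $\nu=1,1,4$ and $m=10,9,34$. What matters below is that $m\neq 0$.
We set $\MM_g^\circ:=\MM_g-\PP$.

\section{A retraction onto the Jacobian locus}

\subsection{Complements to the Hodge bundle}

Let $B\to\MM_g^\circ$ be an \'etale chart. Let $\HH$ be the first de Rham cohomology bundle of the corresponding family of curves,
with its symplectic form $\langle\cdot,\cdot\rangle$ and Gauss-Manin connection $\nabla$, and let $F\sub\HH$ be the Hodge bundle.
The differential of the period map is
$$\ka:\TT_B\to S^2F^*, \qquad \ka(v)(a,b)=\langle a,\nabla_vb\rangle.$$
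Under a suitable normalization of the Kodaira-Spencer isomorphism, its transpose $\mu:S^2F\to\Om^1_B$ is the multiplication map.
So Sec.\ \ref{chow-sec} gives $\si:\Om^1_B\to S^2F$. Let $p:S^2F^*\to\TT_B$ be the transpose of $\si$, and set $N:=\ker(p)$. Since $p\ka=\id$, we have
\begin{equation}\label{normal-eq}
S^2F^*=\ka(\TT_B)\oplus N.
\end{equation}

By a {\it complement} we mean a Lagrangian subbundle $G\sub\HH$ with $\HH=F\oplus G$. We identify $G$ with $F^*$ by $b\mapsto\langle\cdot,b\rangle$.
Complements exist locally. Given one of them, all the others are of the form
$$G_\Ga=\{b+\Ga b\ |\ b\in G\}$$
for a unique section $\Ga$ of $S^2F$.
A complement defines a connection $\nabla^G$ on $F$, by projecting $\nabla$ along $G$. Thus $\nabla_va=\nabla_v^Ga+\ka(v)a$ for sections $a$ of $F$, and
\begin{equation}\label{conn-change}
\nabla_v^{G_\Ga}=\nabla_v^G-\Ga\ka(v).
\end{equation}
We use the same notation for the induced connections on $\la^m$ and $S^2F^*$. For a section $x$ of $N$, set
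$$h_G(x):=\tr\bigl(\TT_B\to\TT_B:\ v\mapsto p(\nabla_v^Gx)\bigr).$$
This is $\OO_B$-linear in $x$, because $p(x)=0$. It plays the role of the mean curvature of the Jacobian locus in the direction $x$.

\begin{prop}\label{compl-prop}
There is a unique complement $G$ such that $\nabla^GJ=0$ and $h_G=0$.
\end{prop}

\begin{proof}
Start with any local complement $G$. By \eqref{conn-change},
\begin{equation}\label{tang-eq}
J^{-1}\nabla_v^{G_\Ga}J=J^{-1}\nabla_v^GJ-m\tr(\Ga\ka(v)).
\end{equation}
For a section $x$ of $N$, the same formula gives
$$\nabla_v^{G_\Ga}x-\nabla_v^Gx=x\Ga\ka(v)+\ka(v)\Ga x=\rho(\Ga x)^t\bigl(\ka(v)\bigr).$$
Applying $p$, taking the trace, and using Lemma \ref{sigma-lem}(ii), we get
\begin{equation}\label{norm-eq}
h_{G_\Ga}(x)-h_G(x)=\tr\bigl(\mu\,\rho(\Ga x)\,\si\bigr)=\frac{2n}{g}\tr(\Ga x).
\end{equation}
So the first condition on $G_\Ga$ prescribes the linear form $\tr(\Ga\,\cdot\,)$ on $\ka(\TT_B)$, and the second prescribes it on $N$.
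By \eqref{normal-eq}, there is exactly one solution $\Ga$. By uniqueness, the local solutions glue.
\end{proof}

From now on $G$ denotes this complement. It is compatible with \'etale maps, so it is an algebraic subbundle of $\HH$ over $\MM_g^\circ$.

To write it explicitly, choose local coordinates $y_1,\ldots,y_n$ and a symplectic basis of cycles.
Let $\om_1,\ldots,\om_g$ be the normalized differentials and $\Om$ the period matrix. The classes with zero $A$-periods form a complement $G^0$, for which
$\nabla^{G^0}\om_i=0$. In the frame $(\om_i)$ we have $\ka=d\Om$. Write $J=J_0\cdot(\om_1\wedge\ldots\wedge\om_g)^m$, and view $\si^j:=\si(dy_j)$ as a symmetric matrix.
For a section $x$ of $N$ we have $\tr(\si^jx)=0$, so
$$h_{G^0}(x)=\sum_j\tr(\si^j\pa_jx)=-\sum_j\tr\bigl((\pa_j\si^j)x\bigr).$$
Now \eqref{tang-eq} and \eqref{norm-eq} show that $G=G^0_\Ga$, where
\begin{equation}\label{Gamma-eq}
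\Ga=\frac{1}{m}\,\si(d\log J_0)+\frac{g}{2n}\,(\id-\si\mu)\Bigl(\sum_j\pa_j\si^j\Bigr).
\end{equation}

\begin{remark}
The second term in \eqref{Gamma-eq} vanishes for $g\le 3$. In genus $1$, with the discriminant in place of $J$ and $m=12$,
the first term becomes $2\pi iE_2/12$. The corresponding complement is spanned by the class of $\wp(z)dz$.
\end{remark}

\subsection{The retraction}\label{retr-sec}

Let $T$ be a superscheme or an analytic superspace. Let $I\sub\OO_T$ be a nilpotent ideal containing all odd functions, let $T_0\sub T$ be the subspace it defines,
and let $f_0:T_0\to B$ be a morphism. Locally $f_0$ has lifts $f:T\to B$.
If we fix one of them, together with \'etale coordinates $y_j$ on $B$, then any other lift $f'$ is determined by the functions $v_j=f'^*y_j-f^*y_j$.
These can be arbitrary even sections of $I$.
The Taylor formula
\begin{equation}\label{taylor-eq}
f'^*s\mapsto\sum_\alpha\frac{v^\alpha}{\alpha!}\,f^*(\nabla^\alpha s)
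\end{equation}
gives a symplectic isomorphism $f'^*\HH\to f^*\HH$. Since $\nabla$ is flat, these isomorphisms are transitive and independent of the coordinates.
So the bundles $f^*\HH$ glue to a symplectic bundle $\HH_T$ on $T$, which depends only on $f_0$.

Let $\wh F\sub\HH_T$ be a Lagrangian subbundle whose restriction to $T_0$ is $f_0^*F$.
For each lift $f$ we have $\HH_T=f^*F\oplus f^*G$, and $\wh F$ is the graph of an even element
$$x(f)\in I\cdot f^*S^2F^*.$$
We say that $\wh F$ is {\it normal to} $f$ if $x(f)$ lies in $f^*N$.

\begin{prop}\label{retr-prop}
There is a unique lift $f:T\to B$ of $f_0$ to which $\wh F$ is normal. Its formation commutes with base change in $(T,T_0)$ and with \'etale maps of charts $B$.
\end{prop}

\begin{proof}
It is enough to prove existence and uniqueness locally. Using the coordinates $y_j$, view $e(f):=(f^*p)(x(f))$ as a collection of $n$ even sections of $I$.
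We have to solve $e(f)=0$.

Let $f'$ differ from $f$ by $v$, where all $v_j$ lie in $I^k$ for some $k\ge 1$. We claim that
\begin{equation}\label{newton-eq}
e(f')\equiv e(f)-v \mod I^{k+1}.
\end{equation}
Choose a frame $(a_i)$ of $F$ and the dual frame $(b_i)$ of $G$. Then $\wh F$ is spanned by the sections $f'^*a_i+\sum_l x(f')_{il}f'^*b_l$.
The entries of $x(f')$ lie in $I$. So modulo $I^{k+1}$, the isomorphism \eqref{taylor-eq} takes these sections to
$$f^*a_i+\sum_jv_jf^*(\nabla^G_ja_i)+\sum_l\bigl(\ka(v)+x(f')\bigr)_{il}f^*b_l.$$
The components in $f^*F$ form a matrix congruent to the identity modulo $I^k$, and the components in $f^*G$ lie in $I$.
Hence $x(f)\equiv x(f')+\ka(v)$ modulo $I^{k+1}$. The matrices $f'^*p$ and $f^*p$ agree modulo $I^k$, and $p\ka=\id$, so \eqref{newton-eq} follows.

If $e(f)\equiv 0$ modulo $I^k$, then taking $v=e(f)$ gives $e(f')\equiv 0$ modulo $I^{k+1}$. Since $I$ is nilpotent, we reach a solution in finitely many steps.
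If $f$ and $f'$ are both solutions, then \eqref{newton-eq} shows by induction that $v\equiv 0$ modulo $I^k$ for all $k$. So $f=f'$.
The last assertion follows from uniqueness.
\end{proof}

Analytically, $\wh F$ is given by a symmetric matrix $\wh\Om$ of even functions on $T$. With respect to the complement $G^0$, it is the graph of
$\De:=\wh\Om-f^*\Om$. From the identity
\begin{equation}\label{decomp-eq}
a+\De a=(a-\Ga\De a)+(\De a+\Ga\De a)
\end{equation}
we get $x(f)=\De(1-\Ga\De)^{-1}$. So $f$ is determined by the $n$ equations
\begin{equation}\label{main-eq}
\tr\bigl(\si^j\,\De\,(1-\Ga\De)^{-1}\bigr)=0, \qquad j=1,\ldots,n,
\end{equation}
in which $\si^j$ and $\Ga$ are pulled back by $f$. By construction, the solution does not depend on the choice of cycles or coordinates.

On $\MM_g^\circ$ the period map is an immersion, by \eqref{normal-eq}.
Take for $T$ the infinitesimal neighborhoods of a small chart $B$ in the Siegel space, with the tautological $\wh\Om$.
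We obtain a retraction $r$ of the formal neighborhood of $B$ onto $B$, which is equivariant under the modular group.
For general $T$ the lift of Proposition \ref{retr-prop} is $r(\wh\Om)$.

\section{The projection and its poles}

\subsection{Superperiods}

Let $u:X\to S$ be the family of supercurves over an \'etale chart $S\to\fM_g^+$. Its reduction $S_0$ is \'etale over $\SS_g^+$, and hence over $\MM_g$.
Let $\NN\sub\OO_S$ be the ideal generated by the odd functions. The bundle $E=\NN/\NN^2$ has fiber $H^0(C,\om_C\ot L)$ at $(C,L)$.
We use the following known facts.

\medskip

\noindent
(a) The de Rham cohomology $\HH^1_{X/S}=R^1u_*[\OO_X\to\om_{X/S}]$ is a vector bundle with an algebraic Gauss-Manin connection.
Its restriction to $S_0$ is $(\HH,\nabla)$ (see \cite[Sec.\ 3]{P}).
Restriction to $S_0$ is an equivalence on bundles with a flat connection (see \cite{Penkov}).
So for each local projection $f:S\to S_0$ there is a unique horizontal isomorphism $f^*\HH\simeq\HH^1_{X/S}$ that is the identity on $S_0$.
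These isomorphisms identify $\HH^1_{X/S}$ with the bundle $\HH_S$ of Sec.\ \ref{retr-sec}.

\medskip

\noindent
(b) On the locus where $H^0(C,L)=0$, the sheaf $\wh F:=u_*\om_{X/S}$ is a Lagrangian subbundle of $\HH^1_{X/S}$ of rank $g|0$, which restricts to $F$ on $S_0$
(see \cite{CV}, \cite{FKP}). The corresponding matrix $\wh\Om$ is the superperiod matrix.

\medskip

\noindent
(c) On the same locus, let $f$ be any local projection. The class of $\wh\Om-f^*\Om$ in $\NN^2/\NN^3$ is a map
$$\beta:S^2F\to{\textstyle\bigwedge^2}E.$$
At a point $(C,L)$, its restriction to $\ker(\mu_C)$ does not depend on $f$. Up to a nonzero constant it is
$$Q(z,w)\mapsto Q(z,w)S_L(z,w),$$
where $S_L$ is the Szeg\H{o} kernel (see \cite{DP1}, \cite{CV}, \cite{FKP}). In particular, this restriction is injective.

\subsection{The canonical projection}

Let $\SS_g^\circ\sub\SS_g^+$ and $\fM_g^\circ\sub\fM_g^+$ be the open substacks lying over $\MM_g^\circ$.
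On them $H^0(C,L)=0$. Indeed, otherwise $h^0(L)\ge 2$ by parity, and taking $A=L$ shows that $C\in\PP$.

\begin{theorem}\label{main-thm}
For every $g\ge 2$ there is a unique algebraic projection
$$\pi_g:\fM_g^\circ\to\SS_g^\circ$$
to which $u_*\om_{X/S}$ is normal in every chart. It has the following properties.

\noindent
(i) The curve underlying $\pi_g(X)$ is $r(\wh\Om)$, the solution of \eqref{main-eq}. The retraction $r$ is the same for all even spin structures.

\noindent
(ii) Let $\varphi:T\to S$ be a family of supercurves in a chart of $\fM_g^\circ$. Let $f:T\to S_0$ be a family of spin curves that agrees with $\varphi$ modulo odd functions.
If $\varphi^*\wh\Om=f^*\Om$, then $\pi_g\circ\varphi=f$.

\noindent
(iii) For $g=2$, and over the nonhyperelliptic locus for $g=3$, the map $\pi_g$ is the superperiod projection.
\end{theorem}

\begin{proof}
By (a) and (b), we can apply Proposition \ref{retr-prop} with $T=S$, $B=T_0=S_0$ and $f_0=\id$. This gives a projection $S\to S_0$ for every chart.
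These projections commute with \'etale maps of charts. So they define a morphism between the groupoids presenting the two stacks, and hence a projection of stacks.

Part (i) holds because $r$ was constructed on $\MM_g^\circ$. In (ii) we have $x(f)=0$, so $\varphi^*\wh F$ is normal to both $f$ and $\pi_g\circ\varphi$.
These two maps then coincide by uniqueness. For $g\le 3$ we have $N=0$, so normality means that $\wh\Om=\pi_g^*\Om$. This proves (iii).
\end{proof}

For $g=3$ the next result is the known pole along the hyperelliptic locus.

\begin{theorem}\label{pole-thm}
Let $(C,L)$ be an even spin curve with $C\in\PP$ and $H^0(C,L)=0$. Then $\pi_g$ does not extend holomorphically to a neighborhood of $(C,L)$.
In particular, it does not extend over any open subset of $\MM_g$ larger than $\MM_g^\circ$.
\end{theorem}

\begin{proof}
Choose a chart $S$ at $(C,L)$, with a projection $f$ and coordinates $y_j$ on $S_0$. Away from $\PP$, set $v_j=\pi_g^*y_j-f^*y_j$.
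These functions are even, so they lie in $\NN^2$. By \eqref{newton-eq} with $I=\NN$ and $k=2$, we have
$$v_j\equiv\beta(\si(dy_j)) \mod\NN^3.$$
Suppose that $\pi_g$ extends. Then $\beta\si$ is holomorphic at $(C,L)$, and so is $\mu\si=\id$. By (c), the map
$$(\mu,\beta):S^2F\to\Om^1_{S_0}\oplus{\textstyle\bigwedge^2}E$$
is injective on the fiber at $(C,L)$, so it has a holomorphic left inverse nearby. Hence $\si$ is holomorphic at $(C,L)$.
Writing $\mu$ as a matrix in local frames, we deduce from \eqref{sigma-def} that the form
$$d\log J(\mu)=\nu\tr(d\mu\circ\si)$$
is holomorphic there. This is impossible, since by Lemma \ref{petri-lem} the function $J(\mu)$ vanishes at $(C,L)$ and is not identically zero.

The last assertion follows because every curve has a nonvanishing theta constant.
\end{proof}

\subsection{Nonseparating nodes}

Let $C_0$ be an irreducible curve with one node such that $\mu_{C_0}$ is admissible. By Lemma \ref{petri-lem}(ii), a general such curve qualifies.
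Consider a stable supercurve over $C_0$ with an even spin structure $L_0$.
We have $H^0(C_0,L_0)=0$, because two independent sections of $L_0$ would give a solution of \eqref{rank3-eq}.
Let $\ov S$ be the base of a miniversal deformation of this supercurve, and let $t$ be an even equation of the boundary divisor.
On the reduction, the smoothing parameter of the node can be taken to be $q=t^k$. Here $k=2$ for a Neveu-Schwarz node and $k=1$ for a Ramond node (see \cite{FKP-stable}).

Take the vanishing cycle as the first $A$-cycle. The $A$-periods are then holomorphic linear forms on the bundle $u_*\om_{X/\ov S}$, and they are independent on the central fiber.
So the normalized differentials $\wh\om_i$ form a frame of this bundle on $\ov S$.
By \cite{FKP-boundary},
\begin{equation}\label{log-eq}
\wh\Om-\frac{k}{2\pi i}\log(t)\cdot E_{11} \ \text{ is holomorphic on } \ov S,
\end{equation}
where $E_{11}$ is the matrix unit.

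\begin{theorem}\label{node-thm}
After shrinking $\ov S$, the projection $\pi_g$ extends holomorphically to $\ov S$, and $\pi_g^*t$ is a unit times $t$.
The matrix $1-\Ga\De$ of \eqref{main-eq} is holomorphic and invertible on $\ov S$.
\end{theorem}

\begin{proof}
{\bf Step 1.} We show that $\si$ and $\Ga$ are holomorphic in logarithmic coordinates.

Let $(q,y_2,\ldots,y_n)$ be coordinates on the deformation space of $C_0$, and set $y_1=\log q$.
The forms $dy_j$ are a frame of the logarithmic cotangent bundle, whose fiber at the origin is $H^0(C_0,\om_{C_0}^2)$.
In this frame and the frame $(\om_i)$, the map $\mu$ is holomorphic, with value $\mu_{C_0}$ at the origin.
So $J(\mu)$ is a unit, and the matrices $\si^j$ are holomorphic.
The Mumford isomorphism identifies $dy_1\wedge\ldots\wedge dy_n$ with a unit times $q(\om_1\wedge\ldots\wedge\om_g)^{13}$, so $J_0$ is a unit times $q^\nu$.
Since $\pa_1=q\pa_q$, the functions $\pa_j\log J_0$ and the matrices $\pa_j\si^j$ are holomorphic. By \eqref{Gamma-eq}, so is $\Ga$.

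\noindent
{\bf Step 2.} We solve \eqref{main-eq} on $\ov S$.

Lift $y_2,\ldots,y_n$ to even functions on $\ov S$. For even holomorphic sections $v_1,\ldots,v_n$ of $\NN$, define a projection $f_v$ by
$$f_v^*t=t\exp(v_1/k), \qquad f_v^*y_j=y_j+v_j \ \text{ for } j\ge 2.$$
By \eqref{log-eq} and its restriction to the reduced space, the logarithms in $\De(v)=\wh\Om-f_v^*\Om$ cancel. So $\De(v)$ is holomorphic, with entries in $\NN$.
By Step 1, the left sides $e_j(v)$ of \eqref{main-eq} are holomorphic sections of $\NN$.
The matrices $\pa_l\Om$ are holomorphic and satisfy $\tr(\si^j\pa_l\Om)=\delta_{jl}$. So the Taylor formula gives
$$e(v+w)\equiv e(v)-w \mod\NN^{s+1}$$
whenever the $w_j$ are even sections of $\NN^s$, $s\ge 1$. As in the proof of Proposition \ref{retr-prop}, we obtain a holomorphic solution of $e(v)=0$.
By uniqueness, $f_v=\pi_g$ away from the boundary. The matrix $1-\Ga\De(v)$ is holomorphic and congruent to $1$ modulo $\NN$, so it is invertible.
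\end{proof}

\subsection{The chiral measure}

The super Mumford form $\Psi_g$ is a trivialization of $\om_{\fM_g^+}\ot\Ber_1^{-5}$, where $\Ber_1=\Ber Ru_*\om_{X/S}$ (see \cite{Vor}).
It has poles of order $2$ along the Neveu-Schwarz boundary divisors and of order $1$ along the Ramond ones (see \cite[Thm.\ B]{FKP-stable}).
Where $H^0(C,L)=0$, we have $\Ber_1=\det\wh F$.

Projecting $\wh F$ to $\pi_g^*F$ along $\pi_g^*G$ gives a canonical isomorphism $\Ber_1\simeq\pi_g^*\la$ on $\fM_g^\circ$.
So we can integrate $\Psi_g$ along the fibers of $\pi_g$, and we get
$$\Xi_g:=\pi_{g*}\Psi_g\in H^0(\SS_g^\circ,\om_{\SS_g^\circ}\ot\la^{-5})\simeq H^0(\SS_g^\circ,\la^8).$$
For $g\le 3$ we have $\wh F=\pi_g^*F$, so this is the chiral measure considered in \cite{Witten} and \cite{DFS}.

\begin{cor}\label{measure-cor}
For large $s$, the product $J^s\,\Xi_g$ extends to a regular section of $\la^{8+sm}$ on $\SS_g^+$.
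As a top degree form with values in $\la^{-5}$, the measure $\Xi_g$ has a pole of order at most $2$ along the nonseparating Neveu-Schwarz divisor,
and of order at most $1$ along the Ramond divisor. As a section of $\la^8$, it vanishes along both.
\end{cor}

\begin{proof}
The first assertion holds because $\Xi_g$ is algebraic and $\SS_g^\circ$ is the locus $J\neq 0$.

By \eqref{decomp-eq}, the isomorphism $\wh F\to\pi_g^*F$ has matrix $1-\Ga\De$ in the frames $(\wh\om_i)$ and $(\om_i)$. By Theorem \ref{node-thm}, it extends to $\ov S$.
By the same theorem, $(\pi_g^*t)^k\,\Psi_g$ is holomorphic on $\ov S$.
Integration along the fibers is linear over the functions on the base, so $t^k\pi_{g*}\Psi_g$ is a holomorphic form.

Finally, the classical Mumford form is a unit times $q^{-2}dq\wedge dy_2\wedge\ldots\wedge dy_n$. It has a pole of order $k+1$ in $t$,
so dividing $\pi_{g*}\Psi_g$ by it gives a section of $\la^8$ divisible by $t$.
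\end{proof}

\subsection{Genus $4$}

For $C\in\MM_4^\circ$, the kernel of $\mu_C$ is spanned by the quadric $Q$ containing the canonical curve, and $Q$ is nondegenerate.
By the equivariance of $\si$, the line $N$ is stable under the orthogonal group of $Q$. The only such line is $\C\cdot Q^{-1}$.
In particular, in genus $4$ our $\si$ is the only equivariant right inverse of the multiplication map.

Normality now means that $x(f)=\varepsilon Q^{-1}$ for an even nilpotent function $\varepsilon$. Solving for $\De$, we get the following statement.

\begin{cor}
Away from the zeros of the theta constants, the superperiod matrix of a genus $4$ supercurve $X$ can be written uniquely as
$$\wh\Om=\Om+\varepsilon\,(Q+\varepsilon\Ga)^{-1}.$$
Here $\varepsilon$ is an even nilpotent function, and $\Om$, $Q$, $\Ga$ are evaluated on a family of ordinary curves with the same reduction as $X$.
This family is $\pi_4(X)$.
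The measure $\Xi_4$ becomes regular on $\SS_4^+$ after multiplication by a power of the product of the even theta constants.
\end{cor}

\end{document}
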